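\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\BMO}{\mathrm{BMO}}

\begin{document}

\title{Short proofs for Fourier series with gaps in $\BMO$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chamizo, C\'ordoba and Ubis bounded the $\BMO$ seminorm of Fourier series with gaps. For $\sum n^{-1}e^{2\pi i n^2x}$ they also determined the points of convergence and the size of the level sets. We give short self-contained proofs of their four theorems, using only Poisson summation, elementary inequalities and the first properties of continued fractions.
\end{abstract}

\maketitle

\section{Introduction}

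A theorem of C.~Fefferman (see \cite{SlSt}) describes the Fourier series with nonnegative coefficients that have bounded mean oscillation. Here a $1$-periodic integrable function $f$ is in $\BMO$ when
\[
 \|f\|_*=\sup_I\|f\|_I<\infty,
 \qquad
 \|f\|_I=\frac1{|I|}\int_I|f-f_I|,
 \qquad
 f_I=\frac1{|I|}\int_If,
\]
with $I$ running over the intervals of $\R/\Z$. One unbounded example is
\begin{equation}\label{F}
 F(x)=\sum_{n=1}^\infty\frac{e(n^2x)}{n},
 \qquad e(x)=e^{2\pi ix}.
\end{equation}

Rivoal and Seuret \cite{RiSe} gave sufficient conditions for the convergence of \eqref{F} in terms of the continued fraction of $x$. Seuret and Ubis \cite{SeUb} refined them and added a condition for divergence. Chamizo, C\'ordoba and Ubis \cite{CCU} then found the exact criterion, together with upper and lower bounds for the level sets of $F$ that sharpen the John--Nirenberg inequality \cite{JoNi}. They also bounded $\|f\|_*$ for general series with gaps. Later Oganesyan \cite{Og} studied convergence and level sets for the frequencies $n^k$, $k>2$.

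Our purpose is to prove the four theorems of \cite{CCU} more simply and at full strength. The general bound is stated in \S\ref{s_bound} and the three theorems on $F$ in \S\ref{s_squares}. The proofs, in \S\ref{s_proofs}, make three changes.

First, the analysis of $F$ in \cite{CCU} rests on the estimates of Fiedler, Jurkat and K\"orner \cite{FJK} for incomplete theta sums. We avoid those sums by cutting the series smoothly at the denominators of the convergents. On each resulting block, two integrations by parts dispose of all the nonzero frequencies in Poisson's formula. Smooth cutoffs and the same Poisson formula were applied to $F$ in \cite[\S3]{SeUb}. There the pieces are dyadic, stationary phase is used, and sharp cutoffs are rebuilt at the cost of a logarithm. None of these steps is needed here.

Second, the upper bound for the level sets is obtained in \cite{CCU} from a joint analysis of several partial quotients, a divisor estimate and a parity argument. We replace these by a telescoping inequality and a union bound (Lemma~\ref{tail}).

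Third, the general bound is deduced in \cite{CCU} from the weighted Hilbert inequality of Montgomery and Vaughan \cite{MoVa}. We use instead two classical devices: a positive kernel, as in Ingham \cite{In}, and Schur's test. The choice of the gaps as weights is in the spirit of \cite{MoVa}.

We keep from \cite{CCU} the separation of low and high frequencies, the comparison series \eqref{U} and the plan of the lower bound. We do not revisit its supplementary Propositions 2.3 and 3.5 (numbers refer to the arXiv version).

\section{A bound for the \texorpdfstring{$\BMO$}{BMO} seminorm}\label{s_bound}

Let $\nu_1<\nu_2<\cdots$ be positive integers and let $a_n>0$ satisfy $\sum a_n^2<\infty$. For $N\in\Z^+$ put
\[
 S_N=\sum_{n\le N}a_n\nu_n,
 \qquad
 T_N=\sum_{n>N}\frac{a_n^2}{M(n)},
\]
where $M(N+1)=\nu_{N+2}-\nu_{N+1}$ and $M(n)=\min(\nu_n-\nu_{n-1},\nu_{n+1}-\nu_n)$ for $n>N+1$. The second assertion below is \cite[Th.~2.1]{CCU}.

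\begin{theorem}\label{general}
Let $g(x)=\sum b_ne(\nu_nx)$ with $|b_n|\le a_n$. For every interval $I$ of length $\epsilon$ and every $N\in\Z^+$,
\begin{equation}\label{local}
 \|g\|_I\le 2\pi\epsilon S_N+\Big(2\epsilon^{-1}T_N+\pi\sum_{n>N}a_n^2\Big)^{1/2}.
\end{equation}
In particular $g\in\BMO$ and $\|g\|_*\le\kappa$ whenever
\[
 \kappa=\sup_{0<\epsilon<1}\inf_{N\in\Z^+}
 \bigg(4\pi\epsilon S_N+\Big(6\epsilon^{-1}T_N+4\sum_{n>N}a_n^2\Big)^{1/2}\bigg)<\infty.
\]
\end{theorem}

\section{The series with square frequencies}\label{s_squares}

For an irreducible fraction $p/q$, the normalized Gauss sum satisfies
\begin{equation}\label{gauss}
 \theta_{p/q}=\frac1{\sqrt q}\sum_{r\bmod q}e\Big(\frac{pr^2}q\Big),
 \qquad
 |\theta_{p/q}|^2=
 \begin{cases}
  2&\text{if }4\mid q,\\
  1&\text{if $q$ is odd},\\
  0&\text{if }q\equiv2\pmod 4.
 \end{cases}
\end{equation}
For an irrational $x=[0;d_1,d_2,\dots]$ with convergents $p_j/q_j$, consider
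\begin{equation}\label{U}
 \sum_{j=0}^\infty u_j(x),
 \qquad
 u_j(x)=\frac{\theta_{p_j/q_j}}{2\sqrt{q_j}}\log\frac{q_{j+1}}{q_j}.
\end{equation}
We number the convergents from $p_0/q_0=0/1$. This initial term carries the singularity of $F$ at the origin, so it must be included in the uniform bound below. The next four statements are Theorems 3.1--3.3 and Proposition 3.4 of \cite{CCU}.

\begin{theorem}\label{convergence}
At an irrational $x\in(0,1)$, the series \eqref{F} and \eqref{U} either both converge or both diverge. When they converge, their sums differ by at most an absolute constant.
\end{theorem}

Given $p/q=[0;d_1,\dots,d_m]$, in either of its expansions, let $I_{p/q}$ be the interval of numbers whose partial quotients begin with $d_1,\dots,d_m$. We call it a \emph{cylinder of order $m$}. The cylinder of order $0$ is $[0,1)$.

\begin{theorem}\label{upper}
With an absolute constant $C$, every $I=I_{p/q}$ and $\lambda>0$ satisfy
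\[
 \big|\{x\in I:|F(x)-F_I|>\lambda\}\big|\le C|I|e^{-\lambda\sqrt{2q}}.
\]
\end{theorem}

\begin{theorem}\label{lower}
Let $c_q$ be $\sqrt2$, $2$ or $2\sqrt2$ in the three respective cases of \eqref{gauss}. With an absolute constant $c>0$, every $I=I_{p/q}$ and $\lambda>0$ satisfy
\[
 \big|\{x\in I:|F(x)-F_I|>\lambda\}\big|\ge c|I|e^{-c_q\lambda\sqrt q}.
\]
Thus the two bounds have the same order when $4\mid q$.
\end{theorem}

Both follow from a local form of Theorem~\ref{convergence}.

\begin{proposition}\label{oscillation}
Let $I=I_{p/q}$ have order $m$. The series \eqref{F} converges almost everywhere, and at each irrational point of convergence $x\in I$,
\[
 F(x)-F_I=\sum_{j\ge m}u_j(x)+O\big(q^{-1/2}\big)
\]
with an absolute implied constant.
\end{proposition}

\section{Proofs of the results}\label{s_proofs}

We write $A\ll B$ for $A=O(B)$, and $\widehat w(\xi)=\int_\R w(t)e(-\xi t)\,dt$.

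\begin{proof}[Proof of Theorem~\ref{general}]
Split $g=g_1+g_2$, where $g_1$ contains the terms $n\le N$. Since $|g_1'|\le2\pi S_N$, we have $\|g_1\|_I\le2\pi\epsilon S_N$. By Cauchy--Schwarz,
\[
 \epsilon\|g_2\|_I^2\le\int_I|g_2-(g_2)_I|^2\le\int_I|g_2|^2.
\]
To bound the last integral we may assume, by $L^2$ convergence, that $g_2$ is a finite sum. After a translation, which preserves $|b_n|$, we may also assume that $I$ is centered at $0$. The kernel $K(x)=2/(1+4x^2/\epsilon^2)$ is at least $1$ on $I$, and $\widehat K(\xi)=\pi\epsilon e^{-\pi\epsilon|\xi|}$. Hence
\begin{align*}
 \int_I|g_2|^2\le\int_\R K|g_2|^2
 &\le\sum_{m,n>N}a_ma_n\widehat K(\nu_m-\nu_n)\\
 &\le\sum_{n>N}\frac{a_n^2}{M(n)}\sum_{m>N}M(m)\widehat K(\nu_m-\nu_n),
\end{align*}
where we used $2a_ma_n\le a_n^2M(m)/M(n)+a_m^2M(n)/M(m)$ and symmetry.

In the inner sum, the term $m=n$ is $\pi\epsilon M(n)$. As $\widehat K$ decreases away from $0$, any other term is at most the integral of $\widehat K(\xi-\nu_n)$ over the gap adjacent to $\nu_m$ on the side of $\nu_n$. These gaps do not overlap, so together they contribute at most $\int\widehat K=2$. Therefore $\int_I|g_2|^2\le\pi\epsilon\sum_{n>N}a_n^2+2T_N$, which gives \eqref{local}. The bound $\|g\|_I\le\kappa$ follows for $|I|<1$, and for $|I|=1$ by continuity.
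\end{proof}

We turn to $F$. The following lemma is our only estimate for exponential sums.

\begin{lemma}\label{poisson}
Let $p/q$ be irreducible. Let $w\in C^2([0,\infty))$ have bounded support and $w(0)=0$, and put $V=|w'(0)|+\int_0^\infty|w''|$. Then
\[
 \bigg|\sum_{n=1}^\infty w(n)e\Big(\frac{pn^2}q\Big)-\frac{\theta_{p/q}}{\sqrt q}\int_0^\infty w\bigg|\le q^{3/2}V.
\]
\end{lemma}

\begin{proof}
Extend $w$ by zero. It is continuous, and two integrations by parts give $|\widehat w(\xi)|\le V/(2\pi\xi)^2$. Poisson summation in each residue class modulo $q$ yields
\[
 \sum_nw(n)e\Big(\frac{pn^2}q\Big)=\frac1q\sum_{k\in\Z}G_k\,\widehat w\Big(\frac kq\Big),
 \qquad
 G_k=\sum_{r\bmod q}e\Big(\frac{pr^2+kr}q\Big).
\]
Expanding the square and summing a geometric progression,
\[
 |G_k|^2=q\sum_{\substack{s\bmod q\\ q\mid 2s}}e\Big(\frac{ps^2+ks}q\Big)\le2q.
\]
(For $k=0$ this identity also proves \eqref{gauss}.) The term $k=0$ is the main term. The others total at most $\sqrt2\,q^{3/2}V\sum_{k\ne0}(2\pi k)^{-2}\le q^{3/2}V$.
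\end{proof}

About continued fractions we need only the following facts \cite{Kh}. With $q_{-1}=0$ we have $q_{j+1}=d_{j+1}q_j+q_{j-1}$. Hence consecutive denominators are coprime and $q_{j+2}\ge2q_j$, so that
\begin{equation}\label{geometric}
 \sum_{j\ge m}q_j^{-1/2}\le7q_m^{-1/2}.
\end{equation}
Moreover, the cylinder $J$ of order $j$ containing $x$ has $p_j/q_j$ as an endpoint, and
\begin{equation}\label{cf}
 \frac1{2q_jq_{j+1}}<\Big|x-\frac{p_j}{q_j}\Big|<\frac1{q_jq_{j+1}},
 \qquad
 \frac1{2q_j^2}\le|J|\le\frac1{q_j^2}.
\end{equation}

Fix $0<\delta\le1$ and a smooth nonincreasing function $\phi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[1+\delta,\infty)$. Define
\[
 P_N(x)=\sum_{n\le N}\frac{e(n^2x)}n,
 \qquad
 F_N(x)=\sum_{n=1}^\infty\phi\Big(\frac nN\Big)\frac{e(n^2x)}n.
\]
For $N\in\Z^+$ these sums differ in at most $\delta N$ terms, each by at most $1/N$. Thus
\begin{equation}\label{unsmooth}
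 |F_N-P_N|\le\delta.
\end{equation}

\begin{proposition}\label{block}
For irrational $x$ and $q_j\le N\le q_{j+1}$,
\[
 F_N(x)-F_{q_j}(x)=\frac{\theta_{p_j/q_j}}{2\sqrt{q_j}}\log\min\Big(\frac{N^2}{q_j^2},\frac{q_{j+1}}{q_j}\Big)+O\big(q_j^{-1/2}\big),
\]
with a constant depending only on $\phi$. For $N=q_{j+1}$ the main term is $u_j(x)$.
\end{proposition}

\begin{proof}
Write $p/q=p_j/q_j$ and $h=x-p/q$. The left side is $\sum w(n)e(pn^2/q)$, where
\[
 w(t)=\psi(t)e(ht^2),
 \qquad
 \psi(t)=\frac{\phi(t/N)-\phi(t/q)}t.
\]
The function $\psi$ vanishes outside $[q,2N]$, and $\psi^{(k)}(t)\ll t^{-k-1}$ for $k\le2$. Hence
\[
 w''(t)\ll t^{-3}+|h|t^{-1}+h^2t\ll t^{-3}+h^2t.
\]
Since $|h|N<1/q$ by \eqref{cf}, we get $V\ll q^{-2}+h^2N^2\ll q^{-2}$. The error in Lemma~\ref{poisson} is therefore $O(q^{-1/2})$.

It remains to evaluate $\int w$. Let $H=|h|^{-1/2}$, so that $qq_{j+1}<H^2<2qq_{j+1}$ and in particular $H>q$. Then
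\[
 \int_0^\infty w=\int_q^Ne(ht^2)\frac{dt}t+O(1)=\log\frac{\min(N,H)}q+O(1).
\]
In the first step the integrand changes by at most $1/t$, and only on $[q,2q]\cup[N,2N]$. In the second we use $e(ht^2)=1+O(t^2/H^2)$ for $t\le H$. The range $t>H$, if present, contributes $\frac12\int_1^{N^2/H^2}e(\pm s)\,ds/s=O(1)$. Replacing $H$ by $\sqrt{qq_{j+1}}$ costs a further $O(1)$ and gives the stated main term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{convergence}]
For $q_k\le N<q_{k+1}$, let $U_N$ be $\sum_{j<k}u_j(x)$ plus the main term of Proposition~\ref{block} with $j=k$. Then $U_N$ lies on the segment joining $\sum_{j<k}u_j$ to $\sum_{j\le k}u_j$, and it equals the former at $N=q_k$. So $U_N$ converges if and only if \eqref{U} does, and to the same limit.

Add up Proposition~\ref{block} over consecutive blocks, starting from $F_{q_0}(x)=e(x)$. The errors are summable by \eqref{geometric}, so $F_N(x)-U_N$ converges as $N\to\infty$ and is bounded in terms of $\phi$ alone. By \eqref{unsmooth}, for every $\delta$ the sequence $P_N(x)-U_N$ is within $\delta$ of a convergent sequence. It does not depend on $\delta$, so it is a Cauchy sequence. One fixed choice of $\phi$ shows that it is bounded by an absolute constant. Both assertions follow.
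\end{proof}

From now on $\phi$ is fixed, with $\delta=1$, so all implied constants are absolute. The level sets are controlled by the tails $B_m(x)=\sum_{j\ge m}|u_j(x)|$.

\begin{lemma}\label{tail}
If $I=I_{p/q}$ has order $m$ and $\mu\in\R$, then
\[
 \big|\{x\in I:\sqrt{2q}\,B_m(x)>\mu+8\}\big|\le4|I|e^{-\mu}.
\]
\end{lemma}

\begin{proof}
For $k\ge0$ put $r_k=q_{m+k+1}/q_{m+k}$ and $s_k=\sqrt{q/q_{m+k}}$. Then $s_0=1$, $s_{k+1}=s_k/\sqrt{r_k}$, and $\sqrt{2q}\,B_m\le\sum s_k\log r_k$ by \eqref{gauss}. The inequality $2+\log r\le2\sqrt r$ gives
\[
 s_k\log r_k\le(2+\log r_k)(s_k-s_{k+1}).
\]
If $\log r_k\le\mu+k$ for all $k$, it follows from this and \eqref{geometric} that
\[
 \sqrt{2q}\,B_m\le\sum_{k\ge0}(2+\mu+k)(s_k-s_{k+1})=2+\mu+\sum_{k\ge1}s_k\le\mu+8.
\]
Now let $J\subset I$ be a cylinder of order $m+k$. By \eqref{cf}, a point of $J$ with $r_k>t$ lies within $2|J|/t$ of the endpoint $p_{m+k}/q_{m+k}$. Summing over $J$ shows that $\{x\in I:r_k>t\}$ has measure at most $2|I|/t$. The set in the statement thus has measure at most $2|I|\sum_{k\ge0}e^{-\mu-k}\le4|I|e^{-\mu}$.
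\end{proof}

\begin{proof}[Proof of Proposition~\ref{oscillation}]
By Lemma~\ref{tail}, $B_m$ is finite almost everywhere on $I$ and its average there is $O(q^{-1/2})$. So \eqref{F} converges almost everywhere, by Theorem~\ref{convergence}. At a point of convergence,
\[
 F_N(x)=\int_1^2P_{tN}(x)\,|\phi'(t)|\,dt\longrightarrow F(x).
\]
Summing Proposition~\ref{block} over $j\ge m$ therefore gives
\begin{equation}\label{split}
 F(x)=F_q(x)+\sum_{j\ge m}u_j(x)+O\big(q^{-1/2}\big).
\end{equation}

For any $y\in I$, the number $h=y-p/q$ satisfies $|h|\le q^{-2}$, and
\[
 F_q'(y)=2\pi i\sum_{n\ge1}w(n)e(pn^2/q),
 \qquad w(t)=t\,\phi(t/q)\,e(ht^2).
\]
Here $w(0)=0$ and $w'(0)=1$. Also $w\ll q$ and $w''\ll1/q$ on $[0,2q]$, and $w$ vanishes for $t\ge2q$. Lemma~\ref{poisson} gives $F_q'(y)\ll q^{3/2}$. As $|I|\le q^{-2}$, we may replace $F_q(x)$ in \eqref{split} by the constant $F_q(p/q)$. Averaging over $I$ then shows that $F_I=F_q(p/q)+O(q^{-1/2})$, and the result follows by subtraction.
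\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
By Proposition~\ref{oscillation}, $|F(x)-F_I|>\lambda$ implies $\sqrt{2q}\,B_m(x)>\lambda\sqrt{2q}-O(1)$ for almost every $x\in I$. Apply Lemma~\ref{tail}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Let $m$ be the order of $I$. If $q\not\equiv2\pmod4$, put $l=m$ and $J=I$. Otherwise put $l=m+1$ and let $J\subset I$ be the cylinder with $d_{m+1}=1$. In that case $u_m=0$, and $q_l=q+q_{m-1}$ is odd. In both cases $q_l\le2q$, and \eqref{gauss} gives
\[
 \frac{|\theta_{p_l/q_l}|}{2\sqrt{q_l}}\ge\frac1{c_q\sqrt q}.
\]
For $b\in\Z^+$ let $J_b\subset J$ be the cylinder with $d_{l+1}=b$. On it $bq_l\le q_{l+1}\le4bq$, so $|J_b|\ge|I|/(32b^2)$ by \eqref{cf}. Lemma~\ref{tail}, applied to $J_b$ with $\mu=\log8$, shows that $B_{l+1}\ll q^{-1/2}$ on at least half of $J_b$. Almost everywhere on that half, Proposition~\ref{oscillation} gives
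\[
 |F(x)-F_I|\ge|u_l(x)|-B_{l+1}(x)-O\big(q^{-1/2}\big)\ge\frac{\log b}{c_q\sqrt q}-\frac C{\sqrt q},
\]
with $C>0$ absolute. This exceeds $\lambda$ when $b>Y=\exp\big(c_q(\lambda\sqrt q+C)\big)$. The level set therefore has measure at least
\[
 \frac{|I|}{64}\sum_{b>Y}\frac1{b^2}\ge\frac{|I|}{128\,Y}\ge c|I|e^{-c_q\lambda\sqrt q}.
 \qedhere
\]
\end{proof}

\end{document}
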